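\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
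\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\def\DM{Deligne--Mumford }

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\title[Torus localization without equivariance]{Torus localization for non-equivariant semi-perfect obstruction theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem proved the torus localization formula for the cosection localized virtual cycle of a semi-perfect obstruction theory. He assumed that the theory and the cosection are equivariant and that the virtual normal bundle has a global resolution. We prove the formula for obstruction theories that need not be equivariant, with no assumption on the virtual normal bundle. It suffices that the obstruction sheaf be linearized and that, at each fixed point, the weight preserving part of the obstruction assignment be injective. The cosection and its invariant part need only generate the same ideal up to integral closure. Examples show that neither condition can be omitted.
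\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

The virtual fundamental classes of Li--Tian \cite{LiTi} and Behrend--Fantechi \cite{BeFa} are often computed by localization. A torus action on $X$ localizes $[X]\virt$ to the fixed locus $F$, by Graber--Pandharipande \cite{GrPa}. A cosection $\sigma:Ob_X\to\sO_X$ localizes it to a class $[X]\virt_\loc$ on the zero locus $X(\sigma)$, by Kiem--Li \cite{KLc}. Chang--Kiem--Li \cite{CKL} joined the two in the formula
\begin{equation}\label{main}
[X]\virt_\loc=\imath_*\frac{[F]\virt_\loc}{e(N\virt)},
\end{equation}
where $\imath:F(\sigma)\to X(\sigma)$ is the inclusion.

Chang and Li \cite{CLs} showed that a virtual class exists as soon as $X$ has a \emph{semi-perfect obstruction theory}. This is a system of local perfect obstruction theories whose obstruction sheaves glue and whose obstruction assignments agree. Kiem \cite[Theorems 3.1, 4.5 and 5.1]{Kiem} constructed $[X]\virt_\loc$ in this setting, and proved \eqref{main} for $T=\CC^*$ under two hypotheses:
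\begin{enumerate}
\item[(i)] the obstruction theory is equivariant and the cosection is invariant;
\item[(ii)] the local virtual normal bundles come from a global complex $[N_0\to N_1]$ of vector bundles on $F$.
\end{enumerate}
Kiem--Savvas \cite{KiSa} later proved a K-theoretic version for almost perfect obstruction theories under the same two hypotheses, and Lee \cite{Lee} developed virtual pullbacks for semi-perfect ones. Aranha--Khan--Latyntsev--Park--Ravi \cite{AKLPR} removed (ii) for perfect obstruction theories without cosection. Their Euler class is built from the global complex $N\virt$, which may not exist in the semi-perfect case (Example \ref{ex2}). Every version of \eqref{main} known to us assumes (i).

In this paper we remove (ii), and we replace the equivariance of the obstruction theory by a condition at the fixed points. A semi-perfect obstruction theory provides, at each point $x\in X(\CC)$, an injective linear map
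\[ o_x:T^1_x=h^{-1}(\bbL_X|_x)^\vee\lra Ob_X|_x . \]
Suppose that a torus $T$ acts on $X$, and choose a linearization of the sheaf $Ob_X$. If $x$ is fixed, both spaces are representations of $T$, and we write $\bar o_x$ for the weight preserving part of $o_x$. Similarly $\bar\sigma$ denotes the weight zero part of $\sigma\in\Hom(Ob_X,\sO_X)$.

\begin{theo}\label{thm}
Let $X$ be a \DM stack with an action of a torus $T$, an arbitrary semi-perfect obstruction theory, and a cosection $\sigma$. Suppose that $Ob_X$ has a linearization such that
\begin{enumerate}
\item[(A)] $\bar o_x$ is injective at every fixed point $x$;
\item[(B)] the ideals $\sigma(Ob_X)$ and $\bar\sigma(Ob_X)$ have the same integral closure.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The maps $\bar o_x$ define a semi-perfect obstruction theory on $F$, with obstruction sheaf $Ob_X|_F^\fix$ and cosection $\bar\sigma|_F$.
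\item The conormal sheaf of $F$ and the sheaf $Ob_X|_F^\mv$ determine an invertible Euler class $e(N\virt)$.
\item The class $[X]\virt_\loc\in A_*(X(\sigma))$ has a canonical lift to $A^T_*(X(\sigma))$, which is the usual one under {\rm(i)}. This lift satisfies \eqref{main} once the first Chern classes of nontrivial characters are inverted.
\end{enumerate}
\end{theo}

Hypothesis (i) implies (A) and (B), and $\sigma=0$ gives the formula for $[X]\virt$. Suppose that $X(\sigma)$ is proper and that $a$ is a polynomial in Chern classes of equivariant vector bundles. Then the theorem shows that $\int_{[F]\virt_\loc}a/e(N\virt)$ is a polynomial in the equivariant parameters, with constant term $\int_{[X]\virt_\loc}a$.

To our knowledge the theorem is new even for a perfect obstruction theory $E\to\bbL_X$. No equivariant structure on $E$ is required, and the theory need not be isomorphic to any of its nontrivial translates (Example \ref{ex1}). Example \ref{ex3} gives one family in which \eqref{main} holds exactly when (A) does, and another in which it holds exactly when (B) does.

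\medskip

The proof rests on viewing a semi-perfect obstruction theory as the linear datum $\{o_x\}$. Such data can be patched over an affine scheme and averaged over $T$. The main point, Proposition \ref{affine}, is that the result is again an obstruction theory wherever it is injective. In particular, every semi-perfect obstruction theory on an affine scheme is induced by a perfect one.

The remaining tools are adapted from earlier work. We pass to affine schemes by Jouanolou's device \cite{Jou}, and we descend along proper covers as in Kimura \cite{Kimura} (compare \cite{CLs,Park}). We use a Segre class formula modelled on Siebert's \cite{Sie}, with blowups like those of Hu--Li \cite{HuLi}. As in \cite{CKL,Kiem}, the cones of $X$ and $F$ are compared through the double deformation space of Kim--Kresch--Pantev \cite{KKP}.

\medskip

The paper is arranged as follows. Proposition \ref{affine} is proved in \S\ref{sec2}, and \S\ref{sec3} treats the localized Gysin map. In \S\ref{sec4} we prove \eqref{main} for invariant data without (ii). In \S\ref{sec5} we deduce Theorem \ref{thm} by averaging. The examples are in \S\ref{sec6}.

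We work over $\CC$. Schemes and \DM stacks are separated and of finite type, and cycles have rational coefficients.

\section{Semi-perfect obstruction theory and obstruction assignments}\label{sec2}

\subsection{Obstruction assignments}
In this subsection, we restate the definition of \cite{CLs} in a form that is stable under base change.

A \emph{complex} on a \DM stack $Y$ means an object $L$ of $D^{\le0}_{\mathrm{coh}}(Y)$. Only $\tau L=\tau^{\ge-1}L$ will matter. For $S\to Y$, a subscript $S$ denotes the derived pullback of a complex, the ordinary pullback of a sheaf, or the base change of a stack.

Over a quasi-projective scheme, $L$ has a resolution $[\cdots\to L^{-1}\to L^0]$ by vector bundles. We then put
\[ L_i=(L^{-i})^\vee,\qquad Q=\coker(L^{-2}\to L^{-1}),\qquad \cG=\coker(L_0\to L_1). \]
Thus $\tau L=[Q\to L^0]$, and the abelian cone stack $\fN(L)=h^1/h^0(L^\vee)$ of \cite{BeFa} is $[\Spec\Sym Q/L_0]$. The isomorphism classes of its points over $y\in Y(\CC)$ form the vector space
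\[ T^1_y(L)=h^{-1}(L|_y)^\vee\subset\cG|_y. \]

A \emph{perfect obstruction theory for $L$} is a morphism $\phi:E\to\tau L$ such that $E$ is perfect of amplitude $[-1,0]$ and the cone of $\phi$ lies in degrees $\le-2$. It gives a closed embedding $\fN(L)\subset\fN(E)$, and hence injections $T^1_y(L)\to h^1(E^\vee)|_y$.

\begin{lemm}\label{normal}
Over a noetherian ring, fix a resolution of $L$. Up to isomorphism, the perfect obstruction theories for $L$ are the maps $[P\to L^0]\to[Q\to L^0]$ given by surjections $P\to Q$ from finite projective modules. The same holds for complexes graded by the characters of a torus.
\end{lemm}
\begin{proof}
Given $\phi$, the map $L^0\to\tau L$ lifts to $E$, because $L^0$ is projective and $h^0(\phi)$ is bijective. The cone of $L^0\to E$ is perfect of amplitude $[-1,0]$ with $h^0=0$. It is therefore $P[1]$ with $P$ projective, and $E\cong[P\to L^0]$. After a homotopy, $\phi$ is the identity in degree $0$. Such a chain map has its cone in degrees $\le-2$ exactly when $P\to Q$ is onto.
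\end{proof}

\begin{defi}
Let $\cF$ be a coherent sheaf on $Y$.
\begin{enumerate}
\item $\cF$ is an \emph{obstruction sheaf for $L$} if it is \'etale locally isomorphic to $h^1(E^\vee)$ for a perfect obstruction theory $E$ for $L$.
\item An \emph{assignment} is a family $o$ of linear maps $o_y:T^1_y(L)\to\cF|_y$, for $y\in Y(\CC)$, compatible with isomorphisms of points.
\item $o$ is \emph{algebraic} if \'etale locally there is a homomorphism $u:\cG\to\cF$ which restricts to $o_y$ on each $T^1_y(L)$.
\item $o$ is \emph{semi-perfect} if \'etale locally it is induced by a perfect obstruction theory $E$ for $L$ and an isomorphism $h^1(E^\vee)\cong\cF$.
\end{enumerate}
\end{defi}

Condition (3) is independent of the resolution, since any two resolutions are locally homotopy equivalent. A semi-perfect assignment is algebraic: lift $P\to Q$ to $L^{-1}$ and dualize. All four notions are preserved by pullback.

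Every vector of $T^1_x=T^1_x(\bbL_X)$ arises from the obstruction class of an infinitesimal lifting problem (see \cite[\S2]{CLs}). So two local perfect obstruction theories have the same obstruction classes exactly when they induce the same maps $o_x$. A semi-perfect obstruction theory on $X$ therefore amounts to a sheaf $Ob_X$ with a semi-perfect assignment for $\bbL_X$. The choice of charts plays no further role.

\subsection{The affine case}
In this subsection, we show that an injective algebraic assignment with values in an obstruction sheaf is semi-perfect.

\begin{prop}\label{affine}
Let $\cF$ be an obstruction sheaf for $L$, and let $o$ be an algebraic assignment with values in $\cF$.
\begin{enumerate}
\item The points at which $o_y$ is injective are the points of an open substack of $Y$, and $o$ is semi-perfect on it.
\item If $Y$ is affine and every $o_y$ is injective, then $o$ is induced by one perfect obstruction theory $E$ for $L$ and an isomorphism $h^1(E^\vee)\cong\cF$.
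\item If in addition $L$ and $\cF$ are graded by the characters of a torus and every $o_y$ preserves weights, then $E$ and the isomorphism can be chosen graded.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Y$ is affine. Fix a resolution of $L$.

\emph{Step 1: $o$ comes from a global map $u:\cG\to\cF$.} Stratify $Y$ by finitely many reduced locally closed subschemes $j_i:Y_i\to Y$, on which $\cF$ is locally free and the maps $L_0\to L_1\to L_2$ have constant rank. The spaces $T^1_y(L)$ form a vector bundle $\mathcal T_i$ on $Y_i$. The local homomorphisms that induce the zero assignment form the kernel of
\[ \sHom(\cG,\cF)\lra\bigoplus_i j_{i*}\sHom(\mathcal T_i,\cF_{Y_i}), \]
which is a coherent sheaf. The local homomorphisms that induce $o$ form an \'etale torsor under this sheaf. Since $Y$ is affine, the torsor has a section $u$.

Adding a contractible complex in degrees $-2,-1$ to the resolution adds a projective summand to $\cG$ and does not move the subspaces $T^1_y(L)$. We may define $u$ arbitrarily on that summand. So we may assume that $u$ is surjective. Let $K=\ker u$.

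\emph{Step 2: if $o_y$ is injective, then $K$ is a locally free direct summand of $\cG$ near $y$.} It is enough to prove this over $A=\widehat{\sO}_{Y,y}$. For a surjection $P\to Q$ from a finite free $A$-module, put $G(P)=\coker(L_0\to P^\vee)$. We have $\cG=G(L^{-1})$, and $\cF\cong G(P)$ for some $P$ by Lemma \ref{normal}.

Let $P_{\min}\to Q$ be a minimal surjection. Every $P$ is the direct sum of $P_{\min}$ and a free module that maps to zero. Hence $\cG$ and $\cF$ are both direct sums of $G(P_{\min})$ and a free module. Inside $\cG|_y$ we have $G(P_{\min})|_y=T^1_y(L)$, because $P_{\min}|_y=Q|_y$. Splitting off the free summands of $G(P_{\min})$, we obtain
\[ \cG\cong M\oplus A^a,\qquad \cF\cong M\oplus A^b,\qquad M|_y\subset T^1_y(L), \]
where $M$ has no nonzero free summand.

Every homomorphism $M\to A$ has image in the maximal ideal, for otherwise it would split. Since $o_y$ is injective, the component $M\to M$ of $u$ is therefore injective, hence bijective, on $M|_y$. By Nakayama's lemma it is surjective, and so it is an automorphism of $M$. Row and column operations now turn $u$ into the direct sum of $\mathrm{id}_M$ and a surjection $A^a\to A^b$. This proves the claim.

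\emph{Step 3: construction of $E$.} Suppose that $K$ is a projective direct summand of $\cG$ on all of $Y$. Lift $K\to\cG$ to $K\to L_1$, which is then split injective. Put $E_0=L_0$ and $E_1=L_1/K$. Then $u$ identifies $\coker(E_0\to E_1)=\cG/K$ with $\cF$, and dualizing gives a map $E\to\tau L$ that induces $o$.

We claim that $E_1^\vee\to Q$ is onto at each $y$ where $o_y$ is injective. Equivalently, the map
\[ (Q|_y)^\vee=\ker(L_1|_y\to L_2|_y)\lra E_1|_y \]
is injective. Let $v$ be in its kernel, so that $v\in K|_y$. The class of $v$ in $T^1_y(L)\subset\cG|_y$ is killed by $o_y$, so it is zero. Since $K|_y\to\cG|_y$ is injective, $v=0$.

For (1), apply this to a small affine neighborhood of a point where $o_y$ is injective. After shrinking, $E$ is a perfect obstruction theory there, so $o$ is semi-perfect and in particular injective. For (2), Step 2 shows that $K$ is projective and that the extension $0\to K\to\cG\to\cF\to0$ splits locally. It then splits on the affine scheme $Y$, and Step 3 applies. For (3), take a graded resolution and replace $u$ by its weight zero component, which still induces $o$. All later choices can be made graded.
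\end{proof}

\section{Cosection localization and Segre classes}\label{sec3}

In this section, we establish the functorial properties of the localized Gysin map of \cite{Kiem}. We then express it, on cones, by a formula in which the assignment does not appear.

\subsection{Reduction to affine schemes}\label{reduce}
For an Artin stack $\fK$ of finite type, $Z_*(\fK)$ is the span of the integral closed substacks. A cycle is \emph{principal} if it is a linear combination of divisors of rational functions on such substacks. For a regular function $r$, put $r\cdot[W]=\dv(r|_W)$ if $r|_W\neq0$, and $r\cdot[W]=0$ otherwise. This operation commutes with representable proper pushforward. On Chow groups it is the refined Gysin map of $\{0\}\subset\bbA^1$.

\begin{lemm}\label{descent}
Let $\fK\to Y$ be a morphism to a \DM stack, $Y'\subset Y$ a closed substack, and $R$ a $\QQ$-algebra. Let $p:S\to Y$ range over proper morphisms from quasi-projective schemes.
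\begin{enumerate}
\item Every cycle on $\fK$ is the pushforward of a cycle on some $\fK_S$.
\item Given linear maps $\gamma_S:Z_*(\fK_S)\to A_*(Y'_S)\otimes R$ that commute with pushforward, there is a unique $\gamma:Z_*(\fK)\to A_*(Y')\otimes R$ with $\gamma p_*=p_*\gamma_S$ for all $p$.
\item If every $\gamma_S$ vanishes on principal cycles, so does $\gamma$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $W\subset\fK$ be integral, and let $Z$ be the closure of its image in $Y$. By Chow's lemma \cite[16.6.1]{LaMo} there is a proper surjection $f:S\to Z$ from a quasi-projective variety, finite \'etale of some degree $d$ over a dense open $Z^\circ$. Let $W_S\subset\fK_S$ be the closure of $W\times_Zf^{-1}(Z^\circ)$. Then $f_*[W_S]=d[W]$. This proves (1) and forces
\begin{equation}\label{push}
\gamma[W]=\tfrac1d\,f_*\gamma_S[W_S].
\end{equation}

Take \eqref{push} as the definition, for one choice of $f$. Let $p:S'\to Y$ be proper with $S'$ quasi-projective, and let $W'\subset\fK_{S'}$ be integral with image $W$. Write $p_*[W']=e[W]$, where $e$ may be zero. The scheme $S''=S'\times_YS$ is finite over $S'\times S$, hence quasi-projective. Let $W''\subset\fK_{S''}$ be the closure of the part of the preimage of $W'$ that lies over $Z^\circ$. Its pushforwards to $\fK_{S'}$ and $\fK_S$ are $d[W']$ and $e[W_S]$. Hence $d\,p_*\gamma_{S'}[W']=e\,f_*\gamma_S[W_S]$, which proves (2). Finally $f_*\dv(h|_{W_S})=d\cdot\dv(h)$ gives (3).
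\end{proof}

Every quasi-projective scheme $S$ has a \emph{Jouanolou device} $J\to S$, that is, a torsor under a vector bundle with $J$ affine \cite{Jou}. Pullback along any base change of $J\to S$ is bijective on Chow groups. So identities on $S$ can be checked on $J$.

We will also define operations in this way. Suppose an operation is defined over affine schemes by a formula involving choices, and does not depend on them. Suppose the formula commutes with smooth pullback and proper pushforward when the choices are pulled back. Then the operation extends to quasi-projective schemes, because two devices are dominated by their fiber product. The extension has the same compatibilities: for $S'\to S$, make the choices on $J$ and pull them back to $J\times_SS'$.

\subsection{The localized Gysin map}
Let $V$ be a vector bundle on a quasi-projective scheme $S$, with a cosection $\sigma$. Let $V(\sigma)$ be the zero locus of $\sigma$ as a function on $V$. We use the following properties of the Kiem--Li map $0^!_{V,\sigma}:A_*(V(\sigma))\to A_*(S(\sigma))$; see \cite[\S2]{KLc} and \cite[Theorem 1.1]{KiOh}. It is bivariant, and it equals $0^!_V$ if $\sigma=0$. If $\sigma(V)=\sO_S(-D)$ for a Cartier divisor $D$, and $\alpha$ is a cycle on $V'=\ker(V\to\sO_S(-D))$, then
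\begin{equation}\label{KL}
0^!_{V,\sigma}\alpha=-D\cdot0^!_{V'}\alpha .
\end{equation}
These properties determine the map. They imply that
\begin{equation}\label{surj}
0^!_{\hat V,\sigma\pi}\circ\pi^*=0^!_{V,\sigma}
\end{equation}
for every surjection $\pi:\hat V\to V$ of vector bundles.

Now let $o$ be a semi-perfect assignment for $L$ with values in $\cF$, and let $\sigma:\cF\to\sO_Y$ be a cosection. Let $\fN(\sigma)\subset\fN(L)$ be the reduced closed substack whose points are the $v\in T^1_y(L)$ with $\sigma(o_y(v))=0$. If $L=\bbL_X$, the intrinsic normal cone $\bfc_X$ is supported in $\fN(\sigma)$. This is the cone reduction \cite[Proposition 4.3]{KLc}, applied on charts. For $\sigma=0$, compare the next proposition with \cite{Lee}.

\begin{prop}\label{gysin}
For \DM stacks $Y'$ over $Y$ there are linear maps
$\gamma:Z_*(\fN(\sigma)_{Y'})\to A_*(Y'(\sigma))$ with the following properties.
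\begin{enumerate}
\item They commute with representable proper pushforward, with pullback along smooth quasi-projective morphisms, and with $r\cdot$ for $r\in\Gamma(\sO_{Y'})$.
\item Let $Y'$ be quasi-projective, and let $o$ be induced on $Y'$ by a perfect obstruction theory with $E^\vee=[E_0\to E_1]$. Then $\gamma(\alpha)=0^!_{E_1,\sigma}\tilde\alpha$, where $\tilde\alpha$ is the pullback of $\alpha$ along $E_1\to[E_1/E_0]$.
\item For a semi-perfect obstruction theory on $X$, the class $\gamma[\bfc_X]$ is the class $[X]\virt_\loc$ of \cite{Kiem}.
\end{enumerate}
\end{prop}
\begin{proof}
Let $S\to Y$ be a morphism from a quasi-projective scheme, and choose a surjection $V\to\cF_S$ from a vector bundle. For an integral $W\subset\fN(\sigma)_S$, let $W_V\subset V$ consist of the vectors whose image in the fiber of $\cF$ lies in $o(W)$.

Pull back to a Jouanolou device. By Proposition \ref{affine}, $o$ is now induced by a perfect obstruction theory $E$. By projectivity, the sum map $V\oplus E_1\to\cF$ factors through a surjection onto $V$, and also through a surjection onto $E_1$. The preimages of $W_V$ and $\tilde W$ in $V\oplus E_1$ coincide. So $W_V$ is closed, and we give it the reduced structure. Put
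\[ \gamma_S[W]=0^!_{V,\sigma}[W_V]. \]
By \eqref{surj}, its pullback to the device is $0^!_{E_1,\sigma}[\tilde W]$. Thus $\gamma_S$ is independent of $V$, and the choice $V=E_1$ gives (2). For quasi-projective schemes, (1) follows from the bivariance of $0^!_{E_1,\sigma}$.

Lemma \ref{descent} now defines $\gamma$ for every $Y'$. Property (1) is inherited, because every cycle is pushed forward from a quasi-projective scheme. Finally, $(f,V,(W_S)_V)$ is a proper representative of the image of $W$ in the obstruction sheaf. So \eqref{push} is the formula that defines the localized Gysin map in \cite[\S3]{Kiem}, which gives (3).
\end{proof}

\subsection{A formula without the assignment}\label{segre}
Let $\cF$ be an obstruction sheaf for $L$, and let $\fa\subset\sO_Y$ be an ideal with zero locus $Y(\fa)$. We do not assume that a global semi-perfect assignment exists.

Let $W\subset\fN(L)$ be an integral cone, that is, an integral closed substack invariant under scaling. Let $Z\subset Y$ be its image. Choose $f:S\to Z$ of degree $d$ as in the proof of Lemma \ref{descent}. After blowing up, we may assume that
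\begin{itemize}
\item $S$ is smooth and connected,
\item the first nonzero Fitting ideal of $\cF_S$ is invertible, and
\item $\fa\sO_S$ is either zero or an invertible ideal $\sO_S(-D)$.
\end{itemize}
We call such an $S$ \emph{adapted}. Put
\[ \kappa_S=[\cF_S]-[\sHom(h^0(L)_S,\sO_S)]\in K^0(S),\qquad v=\dim W-\rk\kappa_S . \]
For a resolution of $L_S$, let $\tilde W_S\subset L_1$ be the preimage of $W_S$, and put $s(W_S)=c(L_0)\cap s(\tilde W_S)$.

The class $s(W_S)$ does not depend on the resolution. Indeed, on a Jouanolou device any two resolutions become isomorphic after adding contractible complexes. Such an addition can only add the same vector bundle to $L_0$ and to $\tilde W_S$. We define $\Sigma_\fa[W]\in A_*(Y(\fa))$ by
\begin{equation}\label{Sigma}
\Sigma_\fa[W]=
\begin{cases}
\frac1d\,f_*\{c(\kappa_S)\cap s(W_S)\}_v,&\fa\sO_S=0,\\[4pt]
-\frac1d\,f_*\Bigl(D\cdot\bigl\{\frac{c(\kappa_S)}{1-D}\cap s(W_S)\bigr\}_{v+1}\Bigr),&\fa\sO_S=\sO_S(-D),
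\end{cases}
\end{equation}
and extend linearly.

\begin{prop}\label{siebert}
\begin{enumerate}
\item $\Sigma_\fa[W]$ is independent of $S$, and depends on $\fa$ only through its integral closure. It commutes with pullback along smooth quasi-projective morphisms.
\item Let $o$ be a semi-perfect assignment with values in $\cF$, and $\sigma$ a cosection with $\sigma(\cF)=\fa$. If $W\subset\fN(\sigma)$, then $\Sigma_\fa[W]=\gamma[W]$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) \'Etale locally on $S$, the two sheaves in $\kappa_S$ are isomorphic to the cokernel and the kernel of a map $\delta:E_0\to E_1$ of free modules. Let $m$ be its generic rank. Since $S$ is adapted, locally one $m\times m$ minor generates the ideal of all of them. By Cramer's rule, the corresponding $m$ columns are a basis of the image of $\delta$. Hence $E_0=\ker\delta\oplus E_0'$, with both summands locally free and $\delta$ injective on $E_0'$.

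This description persists after pullback along any dominant morphism $g:S'\to S$ of smooth varieties. So $Lg^*\cF_S=\cF_{S'}$, and the formation of $\sHom(h^0(L)_S,\sO_S)$ commutes with $g^*$. Therefore $g^*\kappa_S=\kappa_{S'}$.

Any two adapted covers are dominated by a third. For a morphism $g:S'\to S$ of adapted covers, $g_*s(W_{S'})=\deg(g)\,s(W_S)$. The projection formula then shows that \eqref{Sigma} is independent of $S$. Two ideals with the same integral closure have equal pullbacks to a cover adapted to both, since invertible ideals on a smooth variety are integrally closed.

Let $q:Y'\to Y$ be smooth and quasi-projective. The components of $S\times_YY'$ are adapted covers of the components of $q^{-1}(Z)$, of total degree $d$ over each. Every term of \eqref{Sigma} pulls back to the corresponding term there. This proves (1).

(2) Pull back to a Jouanolou device of $S$. By Proposition \ref{affine} and Lemma \ref{normal}, $o$ is induced there by a perfect obstruction theory with $E_0=L_0$. The cone $\tilde W_S\subset\Spec\Sym Q$ embeds in $E_1$, and $\kappa_S=[E_1]-[L_0]$. Thus
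\[ c(\kappa_S)\cap s(W_S)=c(E_1)\cap s(\tilde W_S). \]
For a pure dimensional cone $C$ in a vector bundle $V$, we have $0^!_V[C]=\{c(V)\cap s(C)\}_{\dim C-\rk V}$ \cite[Example 4.1.8]{Fulton}. With \eqref{push}, this settles the case $\fa\sO_S=0$.

In the other case, $\tilde W_S$ lies in $V'=\ker(E_1\to\sO(-D))$. Indeed it does so away from $D$, and each of its components dominates the base. Since $c(V')=c(E_1)/(1-D)$, the claim follows from \eqref{KL}.
\end{proof}

\section{Torus localization for invariant assignments}\label{sec4}

In this section, we prove \eqref{main} when the assignment and the cosection are invariant. Nothing is assumed about the virtual normal bundle.

\subsection{Equivariant Chow groups}\label{eqchow}
Let a torus $T$ act on $X$. Replacing $T$ by a finite cover does not change the rational equivariant Chow groups. After doing so, $X$ has an equivariant \'etale cover by affine schemes \cite[\S4]{AHR}. On such a chart, the ideal $\cI$ of the fixed locus $F$ is generated by the functions of nonzero weight. Equivariant sheaves and complexes on $F$ are graded by the characters of $T$.

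Let $R$ be obtained from $A^*_T(\mathrm{pt})$ by inverting $c_1(\chi)$ for all nontrivial characters $\chi$. Write $A^T_*(-)_R=A^T_*(-)\otimes_{A^*_T(\mathrm{pt})}R$, so that $A^T_*(F)_R=A_*(F)\otimes R$. We use the \emph{concentration theorem}: for any \DM stack with a $T$-action, pushforward from the fixed locus is bijective on $A^T_*(-)_R$. See \cite{Kres} for rank one and \cite{Conc} in general.

The groups $A^T_*(Y)$ are computed on the \DM stacks $Y_U=[(Y\times U)/T]$, where $U=(\CC^{n+1}-0)^{\dim T}$ and $n\gg0$ \cite{EdGr}. Equivariant sheaves and complexes descend to $Y_U$, as do invariant cycles and $T(\CC)$-invariant assignments. The map $Y_U\to U/T$ is a Zariski locally trivial fibration with fiber $Y$. Hence a linearized obstruction sheaf descends to an obstruction sheaf, and an invariant semi-perfect assignment descends to a semi-perfect assignment.

Both $\gamma$ and $\Sigma_\fa$ commute with smooth quasi-projective pullback, so their values on the various $Y_U$ are compatible. They therefore have equivariant versions, defined on invariant cycles and satisfying Propositions \ref{gysin} and \ref{siebert}. For $\gamma$ this requires $o$ and $\sigma$ to be invariant. For $\Sigma_\fa$ it requires only that $\cF$ be linearized and $\fa$ invariant.

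\subsection{The fixed locus and the Euler class}
For the rest of this section, $Ob_X$ is linearized, $o$ is a $T(\CC)$-invariant semi-perfect assignment for $\bbL_X$, and $\sigma$ is an invariant cosection. Put $L=\bbL_X|_F$.

The cone of the natural map $\nu:L\to\bbL_F$ has $h^0=0$ and $h^{-1}=\cI/\cI^2$. The sheaf $\cI/\cI^2$ has no fixed part, and $\bbL_F$ has no moving part. Hence
\begin{equation}\label{fixed}
\mathrm{cone}(\nu)^\fix\ \text{lies in degrees}\le-2,\qquad h^0(L)^\mv=\cI/\cI^2 .
\end{equation}
For every affine scheme $J\to F$, Proposition \ref{affine}(3) gives a graded perfect obstruction theory
\begin{equation}\label{EJ}
E\lra\tau L_J,\qquad E^\vee=[E_0\to E_1],
\end{equation}
that induces $o$. The cosection vanishes on $E_1^\mv$.

When $J\to F$ is \'etale, $E^\fix\to\bbL_J$ is a perfect obstruction theory by \eqref{fixed}. Therefore the maps
\[ T^1_x(\bbL_F)\lra T^1_x(L)^\fix\lra Ob_X|_x^\fix \]
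form a semi-perfect obstruction theory on $F$. Together with $\sigma|_F$, it defines the class $[F]\virt_\loc\in A_*(F(\sigma))$.

For a smooth quasi-projective scheme $S\to F$, put
\[ N_S=[\sHom((\cI/\cI^2)_S,\sO_S)]-[(Ob_X|_F^\mv)_S]\in K^0_T(S). \]
This class has no part of weight zero, so it has an invertible Euler class $e(N_S)\in A^*(S)\otimes R$.

\begin{lemm}\label{euler}
There is a unique $R$-linear operator $e(N\virt)$ on $A_*(F(\sigma))\otimes R$ such that
\[ e(N\virt)\cap p_*\alpha=p_*(e(N_S)\cap\alpha) \]
for all proper $p:S\to F(\sigma)$ with $S$ smooth and quasi-projective. It is invertible.
\end{lemm}
\begin{proof}
For an affine $J\to F(\sigma)$, choose \eqref{EJ} and consider the operator $e(E_0^\mv)/e(E_1^\mv)$. On a smooth quasi-projective $S$ over $J$, the kernel and the cokernel of $E_0^\mv\to E_1^\mv$ are the two sheaves in $N_S$, by \eqref{fixed}. So the operator pulls back to $e(N_S)$. By resolution of singularities, $A_*(J)$ is spanned by proper pushforwards from such $S$. Hence the operator is independent of $E$.

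By \S\ref{reduce} it extends to quasi-projective schemes over $F(\sigma)$, and it equals $e(N_S)$ on the smooth ones. Lemma \ref{descent}, with $\fK=Y=Y'=F(\sigma)$, then defines it on $F(\sigma)$. The same construction applies to the inverse. Uniqueness follows from Lemma \ref{descent}(1) and resolution of singularities.
\end{proof}

Suppose $[N_0\to N_1]$ is a graded complex of vector bundles on $F$ with no fixed part, whose cokernel is $Ob_X|_F^\mv$ and whose dual has cokernel $\cI/\cI^2$. This is the form in which (ii) is used in \cite[\S4]{Kiem}. Then uniqueness gives $e(N\virt)=e(N_0)/e(N_1)$.

\begin{theo}\label{inv}
If $o$ and $\sigma$ are invariant, then the equivariant class $[X]\virt_\loc=\gamma[\bfc_X]$ satisfies \eqref{main} in $A^T_*(X(\sigma))_R$.
\end{theo}

\subsection{Double deformation}
Let $\fn=\Spec_F\Sym(\cI/\cI^2)$, with zero section $z:F\to\fn$. Let $r:M^\circ_{F/X}\to\bbA^1$ be the deformation of $X$ to the normal cone $C_{F/X}\subset\fn$. For a cycle $\alpha$ on $\fN(\bbL_X)$, let $\bar\alpha$ be the closure of $\alpha\times(\bbA^1-0)$ in $\fN(\bbL_X)\times_XM^\circ_{F/X}$. Put
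\[ \mathrm{sp}(\alpha)=r\cdot\bar\alpha\in Z_*(\fN(L)\times_F\fn). \]

\begin{lemm}\label{special}
If $[X]\virt_\loc=\imath_*\beta$ in $A^T_*(X(\sigma))_R$, then $\gamma(\mathrm{sp}[\bfc_X])=z_*\beta$ in $A^T_*(\fn_{F(\sigma)})_R$.
\end{lemm}
\begin{proof}
Let $\alpha=[\bfc_X]$. On $X(\sigma)\times_XM^\circ_{F/X}$, compare $\gamma(\bar\alpha)$ with the pushforward of $\beta\times[\bbA^1]$ from $F(\sigma)\times\bbA^1$. By Proposition \ref{gysin}(1), they agree where $r\neq0$. Their difference thus comes from $\{r=0\}$, and is killed by $r\cdot$. Hence $\gamma(r\cdot\bar\alpha)=r\cdot\gamma(\bar\alpha)=z_*\beta$.
\end{proof}

Let $B=F\times\bbA^1$, with coordinate $s$ and trivial action. Consider the graded complex
\[ \Lambda=\mathrm{cone}\bigl((s,-\nu):L_B\lra L_B\oplus(\bbL_F)_B\bigr), \]
and let $\lambda:L_B\to\Lambda$ be induced by the first summand. The cone of $\lambda$ is $\mathrm{cone}(\nu)_B$. On the fibers over $1$ and $0$ we have
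\begin{equation}\label{fibers}
\Lambda|_{s=1}=\bbL_F,\qquad \tau(\Lambda|_{s=0})=\tau L\oplus(\cI/\cI^2)[1].
\end{equation}
The map $\lambda$ restricts to $\nu$ on the first fiber and to the inclusion of $\tau L$ on the second. In particular $\fN(\Lambda)|_{s=0}=\fN(L)\times_F\fn$. Let $\fK\subset\fN(\Lambda)$ be the preimage of $\fN(\sigma)_F$ under the map $\fN(\Lambda)\to\fN(L)$ induced by $\lambda$.

The next lemma records what we need from \cite{KKP}; compare \cite[\S2.1]{CKL}.

\begin{lemm}\label{kkp}
There is an invariant cycle $[\fD]$ on $\fK$ such that $(s-1)\cdot[\fD]=[\bfc_F]$, and such that $s\cdot[\fD]-\mathrm{sp}[\bfc_X]$ is a principal cycle on the quotient of $\fK|_{s=0}$ by $T$.
\end{lemm}
\begin{proof}
Let $s:M^\circ_X\to\bbA^1$ be the deformation of a point to $\bfc_X$. Let $r:\fM\to\bbA^1$ be the deformation of $M^\circ_X$ to the normal cone $\fD$ of $F\times\bbA^1\to M^\circ_X$. By \cite[Proposition 1]{KKP}, applied to $[F/T]\to[X/T]\to BT$, the abelian hull of $\fD$ is equivariantly isomorphic to $\fN(\Lambda)$.

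We recall the local form of this embedding. Embed a chart of $X$ in a smooth affine variety $\Spec A$, and let $I\subset I'$ be the ideals of $X$ and $F$. The rings
\[ A[s,\,I/s]\qquad\text{and}\qquad A'=A[s,\,r,\,I/sr,\,I'/r]\subset A[s^{\pm1},r^{\pm1}] \]
give smooth charts of $M^\circ_X$ and $\fM$, and $\fD=\{r=0\}$. The two summands in the definition of $\Lambda$ correspond to the coordinates $g/sr$ for $g\in I$, and $g'/r$ for $g'\in I'$.

Setting $q=sr$ defines a map $A[q,I/q]\to A'/rA'$ that kills $q$. So the projection $\fD\to\fN(L)$ factors through $\bfc_X$. By cone reduction, $\fD$ is supported in $\fK$. Over $s\neq0$ we have $\fD=\bfc_F\times(\bbA^1-0)$, and hence $(s-1)\cdot[\fD]=[\bfc_F]$.

The functions $s$ and $r$ are nonzerodivisors on $\fM$, and $[\fD]=r\cdot[\fM]$. By \cite{KrDiv} there is a canonical rational equivalence between $s\cdot(r\cdot[\fM])$ and $r\cdot(s\cdot[\fM])$. It is supported on $\{s=r=0\}$ and commutes with smooth pullback. It is therefore defined on $[\fM/T]$, where it lies in the quotient of $\fK|_{s=0}$.

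It remains to compute $r\cdot(s\cdot[\fM])$. The components of $\{s=0\}$ contained in $\{r=0\}$ contribute zero. The rest is the closure of $\{s=0,\ r\ne0\}$. Let $G=\bigoplus_nI^n/I^{n+1}$, and identify $g/sr$ with the class of $g$ in $I/I^2$. Then the chart of this closure is $\Spec G[r,I'/r]$. So the closure is that of $\bfc_X\times(\bbA^1-0)$ in $\bfc_X\times_XM^\circ_{F/X}$, and $r\cdot(s\cdot[\fM])=\mathrm{sp}[\bfc_X]$.
\end{proof}

\subsection{Proof of the formula}
We now construct a substitute for the Gysin map on $\fK$. It uses the obstruction theory only in the fixed directions.

Let $J\to B$ be a morphism from an affine scheme. Choose $E$ as in \eqref{EJ}. Choose also a graded perfect obstruction theory $P$ for $\Lambda_J^\mv$, with $P^\vee=[P_0\to P_1]$ having no fixed part. The top two terms of a graded resolution of $\Lambda_J^\mv$ will do. By \eqref{fixed}, the map $\lambda$ makes $E^\fix\oplus P$ a perfect obstruction theory for $\Lambda_J$.

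An invariant cycle $\alpha$ on $\fK_J$ pulls back to a cycle $\tilde\alpha$ on $(E_1^\fix\oplus P_1)(\sigma)$, where $\sigma$ is extended by zero on $P_1$. Put
\begin{equation}\label{rho}
\rho(\alpha)=\frac{e(P_0)}{e(P_1)}\cap0^!_{E_1^\fix\oplus P_1,\sigma}\,\tilde\alpha\ \in\ A_*(J(\sigma))\otimes R .
\end{equation}

\begin{lemm}\label{residue}
The map \eqref{rho} is independent of $E$ and $P$. It induces maps
\[ \rho_c:Z_*([\fK|_{s=c}/T])\lra A_*(F(\sigma))\otimes R,\qquad c=0,1, \]
and these satisfy $\rho_0(\mathrm{sp}[\bfc_X])=\rho_1[\bfc_F]=[F]\virt_\loc$.
\end{lemm}
\begin{proof}
By Proposition \ref{gysin}(2), the Gysin term in \eqref{rho} depends only on the assignment induced by $E^\fix\oplus P$. So $\rho$ is independent of $E$, and depends on $P$ at most through its isomorphism class.

Write $\tau\Lambda_J^\mv=[Q\to\Lambda^0]$. By Lemma \ref{normal}, two choices of $P$ are given by graded surjections $V\to Q$ and $V'\to Q$. Compare each with the sum $V\oplus V'\to Q$. Since $V'\to Q$ lifts to $V$, the sum is isomorphic to the direct sum of $V\to Q$ and $V'\to0$. The extra summand multiplies both the Gysin term and $e(P_1)$ by $e(V'^\vee)$. Hence $\rho$ is independent of $P$.

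By \S\ref{reduce}, $\rho$ extends to quasi-projective schemes over $B$. By \eqref{rho} it vanishes on principal cycles, and it commutes with proper pushforward and with $(s-c)\cdot$. Apply Lemma \ref{descent} to $[\fK/T]\to B$ and to its fibers over $s=0,1$. We obtain a map $\rho$ with values in $A_*(F(\sigma)\times\bbA^1)\otimes R$, and maps $\rho_c$. They vanish on principal cycles and satisfy
\[ \rho_c((s-c)\cdot\alpha)=(s-c)\cdot\rho(\alpha). \]
By homotopy invariance the right side does not depend on $c$. Taking $\alpha=[\fD]$ and using Lemma \ref{kkp}, we get $\rho_0(\mathrm{sp}[\bfc_X])=\rho_1[\bfc_F]$.

At $s=1$ the complex $\Lambda$ has no moving part, so we may take $P=0$. Then $\rho_1$ is the map $\gamma$ of the semi-perfect obstruction theory on $F$. Thus $\rho_1[\bfc_F]=[F]\virt_\loc$.
\end{proof}

\begin{lemm}\label{zero}
For every invariant cycle $\alpha$ on $\fK|_{s=0}=\fN(\sigma)\times_X\fn$, we have
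\[ \gamma(\alpha)=z_*\frac{\rho_0(\alpha)}{e(N\virt)}\qquad\text{in }A^T_*(\fn_{F(\sigma)})_R . \]
\end{lemm}
\begin{proof}
Both sides commute with proper pushforward to $F$ and with pullback to a Jouanolou device. So we may work over an affine $J\to F$, where $e(N\virt)=e(E_0^\mv)/e(E_1^\mv)$. Choose a graded vector bundle $H$ with no fixed part and a graded surjection $H^\vee\to(\cI/\cI^2)_J$. This embeds $\fn_J$ in $H$. By \eqref{fibers} we may take $P=E^\mv\oplus H^\vee[1]$, which gives
\[ \frac{\rho_0(\alpha)}{e(N\virt)}=\frac{1}{e(H)}\cap0^!_{E_1\oplus H,\sigma}\,\tilde\alpha . \]

Regard $E_1\oplus H$ as the bundle $(E_1)_H$ over $H$. Every class on $(E_1\oplus H)(\sigma)$ is pulled back from $E_1(\sigma)$. So \eqref{surj} and compatibility with flat pullback give $0^!_{E_1\oplus H,\sigma}=0^!_H\circ0^!_{(E_1)_H,\sigma}$. By Proposition \ref{gysin}(2), the right side of the last display is therefore $e(H)^{-1}\cap0^!_H\gamma(\alpha)$.

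The fixed locus of $\fn_J$ is its zero section. By the concentration theorem, $\gamma(\alpha)=z_*\beta'$ for some $\beta'$. Since $e(H)^{-1}\cap0^!_Hz_*\beta'=\beta'$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
By the concentration theorem, $[X]\virt_\loc=\imath_*\beta$ for some $\beta\in A_*(F(\sigma))\otimes R$. Lemmas \ref{special}, \ref{zero} and \ref{residue} give
\[ z_*\beta=\gamma(\mathrm{sp}[\bfc_X])=z_*\frac{\rho_0(\mathrm{sp}[\bfc_X])}{e(N\virt)}=z_*\frac{[F]\virt_\loc}{e(N\virt)} . \]
The map $z_*$ is injective, again by the concentration theorem. Hence $\beta=[F]\virt_\loc/e(N\virt)$.
\end{proof}

\section{Torus localization without equivariance}\label{sec5}

In this section, we prove Theorem \ref{thm}. Let $(Ob_X,o)$ be an arbitrary semi-perfect obstruction theory on $X$, and fix a linearization of $Ob_X$. The group $T(\CC)$ then acts on assignments by $(t\cdot o)_x=t\circ o_{t^{-1}x}\circ t^{-1}$.

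\begin{lemm}\label{average}
There is an invariant algebraic assignment $\bar o$ whose value at each fixed point $x$ is the weight preserving part of $o_x$. If {\rm(A)} holds, then $\bar o$ is semi-perfect on an invariant open substack $X^\circ$ containing $F$.
\end{lemm}
\begin{proof}
On an equivariant affine chart, choose an equivariant resolution of $\bbL_X$. By Step 1 in the proof of Proposition \ref{affine}, $o$ is induced on the whole chart by a homomorphism $u:\cG\to Ob_X$. Write $u$ as a finite sum $\sum_\chi u_\chi$ of weight vectors, and let $o^\chi$ be the assignment induced by $u_\chi$. Then
\[ t\cdot o=\sum_\chi\chi(t)\,o^\chi\qquad\text{for all }t\in T(\CC). \]
By linear independence of characters, each $o^\chi$ is determined by $o$. In particular the assignments of weight zero agree on overlaps of charts. They define the required $\bar o$.

Since $Ob_X$ is an obstruction sheaf for $\bbL_X$, Proposition \ref{affine}(1) applies to $\bar o$. So the locus $X^\circ$ where $\bar o$ is injective is open, and $\bar o$ is semi-perfect on it. This locus is invariant, and it contains $F$ by (A).
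\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The results of \S\ref{sec4} apply to $(X^\circ,\bar o,\bar\sigma)$, whose fixed locus is $F$. This gives (1) and (2).

Let $\fa=\sigma(Ob_X)$ and $\fa_0=\bar\sigma(Ob_X)$. The ideal $\fa_0$ is invariant, and by (B) its zero locus has the same support as $X(\sigma)$. By \S\ref{eqchow} we have the equivariant class
\begin{equation}\label{lift}
\Sigma_{\fa_0}[\bfc_X]\in A^T_*(X(\sigma)).
\end{equation}
It depends only on $X$, the linearized sheaf $Ob_X$, and $\fa_0$. By (B) and Proposition \ref{siebert}, applied to $(o,\sigma)$, its image in $A_*(X(\sigma))$ is
\[ \Sigma_{\fa_0}[\bfc_X]=\Sigma_{\fa}[\bfc_X]=[X]\virt_\loc . \]
We take \eqref{lift} as the canonical lift.

Now apply Proposition \ref{siebert}(2) to $(\bar o,\bar\sigma)$ on the stacks $X^\circ_U$. It shows that the restriction of \eqref{lift} to $X^\circ$ is the equivariant localized virtual class of $(X^\circ,\bar o,\bar\sigma)$. Under (i) we have $X^\circ=X$, $\bar o=o$ and $\bar\sigma=\sigma$, so the lift is the usual one.

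In general, Theorem \ref{inv} shows that \eqref{main} holds after restriction to $X^\circ(\sigma)$. The stacks $X(\sigma)$ and $X^\circ(\sigma)$ have the same fixed locus. By the concentration theorem, the restriction $A^T_*(X(\sigma))_R\to A^T_*(X^\circ(\sigma))_R$ is therefore bijective. This proves (3).
\end{proof}

\section{Examples}\label{sec6}

In this section, we show that Theorem \ref{thm} covers cases excluded by (i) and by (ii), and that (A) and (B) are needed. Here $T=\CC^*$, with equivariant parameter $\mathbf t$.

\begin{exam}[A perfect obstruction theory that is not invariant]\label{ex1}
Let $f=x^5+y^5+x^2y^2$. This singularity is not quasi-homogeneous, and $f\notin(f_x,f_y)$ in the local ring at the origin. Let $A\subset\bbA^2$ be an open neighborhood of the origin with no other critical point of $f$. Let $Z\subset A$ be defined by $I=(f_x,f_y,f)$.

Let $T$ act trivially on $A$ and in the standard way on $\PP^1$. Linearize $K=\sO_{\PP^1}(2)^{\oplus2}$ so that the section $(z_0^2,z_1^2)$ is invariant, and let $Y$ be the total space of $K^\vee$. The section
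\[ k=(z_0^2+z_0z_1,\ z_1^2) \]
of $K$ vanishes nowhere. Hence the section $(f_x,f_y,fk)$ of $\sO^{\oplus2}\oplus K$ on $A\times Y$ cuts out $X=Z\times Y$, and gives it a perfect obstruction theory. The derivative of $fk$ vanishes on $X$. So $Ob_X=\cH\oplus K$, where $\cH$ is the cokernel of the Hessian of $f$. This sheaf is linearized, and the tautological map $K\to\sO_Y$ gives an invariant cosection $\sigma$.

The three generators of $I$ embed $T^1_p$ in $\CC^3$ for each $p\in X$, and
\[ o_p(a,b,c)=((a,b),\,c\,k(p)). \]
The coordinate $c$ is not identically zero on $T^1_p$, since $f\notin(x,y)I$. At the two fixed points of $\PP^1$, the section $k$ agrees with $(z_0^2,z_1^2)$. So (A) and (B) hold.

Suppose that an automorphism $\theta$ of $Ob_X$ carries $o$ to $t\cdot o$. Every homomorphism $\cH\to K$ vanishes on fibers. Indeed $I\subset(x,y)^3$, while the quadratic parts of $f_{xx}$ and $f_{xy}$ are linearly independent. So $\theta$ induces an automorphism of $K$ on the zero section $\PP^1\subset Y$ that carries $k$ to $t\cdot k$. Such an automorphism is a constant matrix. Hence $t$ preserves the pencil spanned by $z_0^2+z_0z_1$ and $z_1^2$, which forces $t=1$. This obstruction theory therefore has no equivariant structure, even as a semi-perfect one.

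Both sides of \eqref{main} can be computed directly. By cone reduction, the cycle of $C_{Z/A}$ is $\mu[\{c=0\}]$ for some $\mu>0$. Hence $[X]\virt_\loc=\mu[\PP^1]\neq0$. The fixed locus consists of two copies of $Z\times\bbA^1$, lying over the points $0$ and $\infty$ with tangent weights $\mathbf t$ and $-\mathbf t$. Their localized virtual classes are $-\mu[0]$ and $-\mu[\infty]$, and their Euler classes are $-\mathbf t$ and $\mathbf t$. The right side of \eqref{main} is thus $\mu([0]-[\infty])/\mathbf t=\mu[\PP^1]$.
\end{exam}

\begin{exam}[No virtual normal complex]\label{ex2}
Let $C$ be an elliptic curve, and let
\[ X=\Spec\bigl(\CC[x,v]/(x^2v)\bigr)\times C, \]
with $T$ scaling $v$. The identity of $\bbL_X$ is a perfect obstruction theory with obstruction sheaf $\sO_X/(x^2,xv)$. The fixed locus is $F=\bbA^1\times C$. Let $D\subset F$ be the divisor $x^2=0$.

A nonzero class $\{h_{\alpha\beta}\}\in H^1(C,\sO_C)$ gives a nontrivial line bundle $M$ on $D$, with transition functions $1+xh_{\alpha\beta}$. Use these functions to reglue the obstruction sheaf. They equal $1$ at every point of its support, so the assignments still agree. We obtain an equivariant semi-perfect obstruction theory with
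\[ Ob_X|_F^\mv\cong M,\qquad \cI/\cI^2\cong\sO_D . \]

Suppose that a perfect complex $N$ of amplitude $[0,1]$ on $F$ had $h^1(N)\cong M$ and $h^0(N^\vee)\cong\sO_D$. Then $h^0(N)=\sHom(\sO_D,\sO_F)=0$, so $N\cong M[-1]$. This gives $h^0(N^\vee)=\mathcal Ext^1(M,\sO_F)\cong M^{-1}$, a contradiction. So the virtual normal bundle does not exist even as a perfect complex, although Lemma \ref{euler} defines its Euler class.

These data are not almost perfect in the sense of \cite{KiSa} either. The only automorphism of $\bbL_X$ over $\bbL_X$ is the identity, so the gluing maps do not lift to the local complexes.
\end{exam}

\begin{exam}[Necessity of (A) and (B)]\label{ex3}
Let $T$ act on $\bbA^1$ with tangent weight $1$, and let $m\ge2$.

First let $X=\Spec\CC[x]/(x^m)$, with the obstruction theory $\mathrm{id}:\bbL_X\to\bbL_X$ and with $\sigma=0$. Linearize the cyclic module $Ob_X$ so that its fiber has weight $w$. Then (B) always holds. The space $T^1_0$ has weight $m$, so (A) holds exactly when $w=m$. The two sides of \eqref{main} are $m[0]$ and $w[0]$.

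Next let $X=\bbA^1$, with $Ob_X=\sO_X$ of fiber weight $w$ and with $\sigma=x^m$. Then (A) always holds, since $T^1_0=0$. We have $\bar\sigma=\sigma$ if $w=-m$, and $\bar\sigma=0$ otherwise. So (B) holds exactly when $w=-m$. The two sides of \eqref{main} are $-m[0]$ and $w[0]$.
\end{exam}

\end{document}
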